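# Short proofs of the main theorems on inductive posets and toric ideal arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagaria, Pismataro, Tran and Vecchi proved that divisional posets are factorable, that strictly supersolvable posets are inductive, and that toric arrangements of root ideals of types A, B and C are inductive. We prove all three theorems from the definitions. The second needs a single use of the modular law. The third needs no supersolvability theory: it follows by projecting along one coordinate, with one formula for the exponents in all three types.

## 1. Results and previous work

The following are Theorems 1.2–1.4 of [PPTV]. Definitions are recalled below.

**Theorem 1.** *Every divisional poset is factorable.*

**Theorem 2.** *Every strictly supersolvable poset is inductive.*

**Theorem 3.** *The toric arrangement defined by any ideal of a root system of type A, B or C, with respect to the root lattice, is inductive.*

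Jambu and Terao [JT] proved Theorem 2 for central hyperplane arrangements. Bibby and Delucchi [BD] introduced strictly supersolvable posets and factored their characteristic polynomials. Tran [T] factored the characteristic polynomials of the arrangements in Theorem 3. Mori and Nakashima [MN] give further inductive posets from deformations of the full classical arrangements. The only earlier proofs of Theorems 2 and 3 that we know are those of [PPTV].

**What is new.** Our contribution is a simpler proof of each of Theorems 2 and 3.

* The proof of Theorem 2 in [PPTV, §4] imports two structural results on M-ideals from [BD] and proves a purity lemma. It then uses a lemma of [JT] to show that a TM-ideal stays a TM-ideal as atoms are deleted. We need none of these steps. One comparison of ranks describes the poset above an atom, and the description shows that this poset is unaffected by the deletions.

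* The proof of Theorem 3 in [PPTV, §§5, 7] uses the machinery of Theorem 2, the characterization of M-ideals in geometric posets from [BD], and the known supersolvability of ideals in type A. It also needs a separate theorem for type C over the integer lattice, and restrictions of restrictions in type B. We replace these with one induction on a family that contains every restriction the induction needs (Proposition 8). Type A is a special case, and type C takes one more addition. Counting roots in a different way gives the single exponent formula (3), which removes the auxiliary parameters of [PPTV].

We keep several ideas from [PPTV]. These are the map $y\mapsto y\vee a$, which goes back to Stanley [S], the auxiliary hypertori $z_j=-1$ and the two stages of addition in type B, and restriction to the highest root in type C. Projection along a coordinate is the usual picture for fiber-type arrangements [BD]. Theorem 1 already has a proof of a few lines, which we essentially repeat. We make explicit a rank condition that it requires.

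## 2. Deletion and restriction

We use these elementary facts about finite geometric lattices. Every element is a join of atoms. Intervals are geometric. If $a\not\le y$ is an atom, then $y\vee a$ covers $y$. The joins of subsets of a given set of atoms form a geometric lattice with the same ranks and joins (restriction of a matroid).

Throughout, a poset $P$ is finite, has a least element $\hat0$, and is *locally geometric*: every $P_{\le x}$ is a geometric lattice. Put $r=\operatorname{rk}P=\max_x\operatorname{rk}x$. Write $\mu_P(x)$ for the Möbius function from the least element of $P$ to $x$, with $\mu_P(x)=0$ for $x\notin P$, and set

$$\chi_P(t)=\sum_{x\in P}\mu_P(x)\,t^{\,r-\operatorname{rk}x}.$$

The poset is *factorable* if all roots of $\chi_P$ are positive integers.

A *join* of $Y\subseteq P$ is a minimal upper bound of $Y$. Joins need not exist or be unique, but the following is immediate.

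> **(J)** If $w$ is an upper bound of $Y$, exactly one join of $Y$ lies below $w$, namely its join in the lattice $P_{\le w}$.

For a set $B$ of atoms, let $P(B)$ consist of all joins of subsets of $B$, including $\hat0$. By (J) and the facts above, it is locally geometric, with the same ranks and joins as $P$. For an atom $a$, put

$$P'=P(\{\text{atoms other than }a\}),\qquad P''=P_{\ge a}.$$

The one-element poset is inductive and divisional. Recursively, a larger poset $P$ is

* *inductive* if, for some atom with $\operatorname{rk}P''=r-1$, both $P'$ and $P''$ are inductive and $\chi_{P''}\mid\chi_{P'}$;
* *divisional* if, for some atom with $\operatorname{rk}P''=r-1$, the poset $P''$ is divisional and $\chi_{P''}\mid\chi_P$.

**Remark.** The condition $\operatorname{rk}P''=r-1$ is automatic when $P$ is *pure*, that is, when all its maximal elements have the same rank. It is not written in the definitions in the arXiv version of [PPTV], but it is used in their proof of Theorem 1, and it cannot be omitted. Indeed, adjoin a maximal atom $c$ to the Boolean lattice of rank 2. Then $\chi_{P_{\ge c}}=1$ divides $\chi_P=t^2-3t+1$, whose roots are irrational. In Theorem 2 the condition only strengthens the conclusion.

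**Lemma 4.** *For every atom $a$ and every $x\in P$,*

$$\mu_P(x)=\mu_{P'}(x)-\mu_{P''}(x).\tag{1}$$

*Moreover, $(-1)^{\operatorname{rk}x}\mu_P(x)>0$ for every $x\in P$.*

*Proof.* The set $P'\cap P_{\le x}$ has a largest element, the join in $P_{\le x}$ of its atoms other than $a$. This element is $\hat0$ exactly when $x\in\{\hat0,a\}$. Writing brackets for indicators, we get

$$\sum_{y\le x}\bigl(\mu_{P'}(y)-\mu_{P''}(y)\bigr)=[x\in\{\hat0,a\}]-[x=a]=[x=\hat0].$$

This is the recursion defining $\mu_P$, so (1) holds.

The inequality is Rota's sign theorem, and it follows by induction on $|P|$. For $x>\hat0$, choose an atom $a\le x$ and multiply (1) by $(-1)^{\operatorname{rk}x}$. The contribution of $P'$ is nonnegative and that of $P''$ is positive. ∎

When $\operatorname{rk}P''=r-1$, equation (1) gives

$$\chi_P=t^{\,r-\operatorname{rk}P'}\chi_{P'}-\chi_{P''}.\tag{2}$$

In particular, inductive posets are divisional.

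**Proof of Theorem 1.** If $P$ is divisional of positive rank, then $\chi_P/\chi_{P''}$ is a monic linear polynomial over $\mathbb Z$. By induction, all roots of $\chi_P$ are integers. They are positive because, for $s\ge0$, Lemma 4 gives

$$(-1)^r\chi_P(-s)=\sum_x|\mu_P(x)|\,s^{\,r-\operatorname{rk}x}>0.\qquad∎$$

## 3. Strictly supersolvable posets

A *TM-ideal* of $P$ is a pure, downward closed subset $Q$ that contains all joins of its subsets and satisfies two conditions:

* **(T1)** Each $y\in Q$ and each atom $a\notin Q$ have exactly one join.
* **(T2)** Below each maximal element $w$ of $P$ there is a maximal element $m$ of $Q$ that is modular in $P_{\le w}$. That is, $m\wedge(x\vee u)=(m\wedge x)\vee u$ in $P_{\le w}$ whenever $x\le w$ and $u\le m$.

The poset $P$ is *strictly supersolvable* if there is a chain $\{\hat0\}=Q_0\subset\dots\subset Q_r=P$ with $\operatorname{rk}Q_i=i$, in which each term is a TM-ideal of the next. Theorem 2 follows by applying the next proposition along this chain.

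**Proposition 5.** *Let $Q$ be a TM-ideal of $P$ of rank $r-1$, and let $d$ be the number of atoms outside $Q$. If $Q$ is inductive, then $P$ is inductive and $\chi_P=(t-d)\chi_Q$.*

*Proof.* Fix an atom $a\notin Q$. For $y\in Q$, let $\sigma(y)$ be the unique join of $y$ and $a$. We claim that $\sigma\colon Q\to P_{\ge a}$ is an isomorphism.

By (J), $\sigma(y)$ can be computed in any lattice $P_{\le w}$ containing $y$ and $a$. Hence $\sigma$ preserves order and $\sigma(y)$ covers $y$. Conversely, suppose $\sigma(y)\le\sigma(y')$. The join $u$ of $y$ and $y'$ below $\sigma(y')$ lies in $Q$, while $\sigma(y')$ does not. So $y'\le u<\sigma(y')$, which gives $u=y'$ and $y\le y'$.

To see that $\sigma$ is onto, let $x\ge a$. Choose a maximal element $w\ge x$, take $m$ as in (T2), and put $y=m\wedge x\in Q$. For $u\in[y,m]$, modularity gives $m\wedge(x\vee u)=u$. Thus $u\mapsto x\vee u$ embeds $[y,m]$ in $[x,w]$. Since $\operatorname{rk}m=r-1$ and $\operatorname{rk}w\le r$, comparing lengths gives

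$$r-1-\operatorname{rk}y\le r-\operatorname{rk}x.$$

As $y<\sigma(y)\le x$, this forces $x=\sigma(y)$. The claim is proved.

Now let $a_1,\dots,a_d$ be the atoms outside $Q$, and put

$$P_j=P(\{\text{atoms of }Q\}\cup\{a_1,\dots,a_j\}).$$

Then $P_0=Q$ and $P_d=P$. By the claim, every element of $P_{\ge a_j}$ is a join of $a_j$ with an element of $Q$, so it already lies in $P_j$. Hence, for $j\ge1$ and the atom $a_j$,

$$P_j'=P_{j-1},\qquad P_j''=P_{\ge a_j}\cong Q,\qquad \operatorname{rk}P_j=r.$$

Equation (2) gives $\chi_{P_j}=(t-j)\chi_Q$ for $j\ge1$. So $\chi_Q$ divides $\chi_{P_j}$ for all $j\ge0$, and $P_1,\dots,P_d$ are inductive in turn. ∎

## 4. Toric arrangements of ideals

This section is independent of Section 3.

### 4.1. Adding sections

A *hypertorus* in a torus $T\cong(S^1)^n$, $n\ge0$, is a coset of a closed connected subgroup of codimension one. We regard it as a torus by choosing an origin. A *toric arrangement* $\mathcal A$ is a finite set of hypertori. Its *layers* are the connected components of intersections of members, including $T$. They form a poset $L$ under reverse inclusion, and

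$$\chi_{\mathcal A}(t)=\sum_{X\in L}\mu_L(X)\,t^{\dim X}.$$

The *exponents* are the roots of $\chi_{\mathcal A}$, listed with multiplicity in any order.

For $H\in\mathcal A$, put $\mathcal A'=\mathcal A\setminus\{H\}$. The *restriction* $\mathcal A^H$ is the arrangement in $H$ formed by the components of the sets $H\cap K$, $K\in\mathcal A'$. The arrangement $\mathcal A$ is *inductive* if it is empty, or if for some $H$ both $\mathcal A'$ and $\mathcal A^H$ are inductive and $\chi_{\mathcal A^H}\mid\chi_{\mathcal A'}$.

Near any point, $\mathcal A$ looks like a hyperplane arrangement, so $L$ is locally geometric. The layers of $\mathcal A'$ and $\mathcal A^H$ form the posets $L'$ and $L''$ for the atom $H$. Thus (1) gives $\chi_{\mathcal A}=\chi_{\mathcal A'}-\chi_{\mathcal A^H}$, and hence the addition rule:

> **(Add)** If $\mathcal A^H$ is inductive with exponents $E$ and $\mathcal A'$ is inductive with exponents $(E,e)$, then $\mathcal A$ is inductive with exponents $(E,e+1)$.

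Let $p\colon T\times S^1\to T$ be the projection. A *section* is a hypertorus that $p$ maps isomorphically onto $T$. The *crossings* of two distinct sections $H,K$ are the components of $p(H\cap K)$. For an arrangement $\mathcal B$ in $T$ and a finite set $F$ of sections, put

$$\mathcal B[F]=\{K\times S^1:K\in\mathcal B\}\cup F.$$

**Lemma 6.**

(a) *For $H\in F$, the map $p$ identifies $\mathcal B[F]^H$ with $\mathcal B$ together with the crossings of $H$ with the other members of $F$.*

(b) *If $\mathcal B$ is inductive with exponents $E$ and contains all crossings of members of $F$, then $\mathcal B[F]$ is inductive with exponents $(E,|F|)$.*

*Proof.* Part (a) holds because $p(H\cap(K\times S^1))=K$.

Taking the product with $S^1$ commutes with deletion and restriction, and multiplies $\chi$ by $t$. So $\mathcal B[\varnothing]$ is inductive with exponents $(E,0)$. Add the sections one at a time. By (a), each restriction is a copy of $\mathcal B$, so (Add) gives (b). ∎

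Taking $T$ to be a point, we see that $m$ points on a circle form an inductive arrangement with exponent $m$.

### 4.2. Roots and the exponent formula

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb Z^n$. The set $\Phi^+$ of positive roots of type $B_n$ or $C_n$ consists of

* the *edges* $\varepsilon_i\pm\varepsilon_j$ with $j<i$;
* the *loops*, which are the $\varepsilon_i$ in type B and the $2\varepsilon_i$ in type C.

Write $\gamma\le\beta$ if $\beta-\gamma$ is a possibly empty sum of positive roots. An *ideal* $I$ is a downward closed subset of $\Phi^+$. For $n\ge2$, the greatest root is $\varepsilon_n+\varepsilon_{n-1}$ in type B and $2\varepsilon_n$ in type C.

The root lattice $\Lambda_n$ is $\mathbb Z^n$ in type B. In type C it consists of the integer vectors with even coordinate sum. Put

$$T_n=\operatorname{Hom}(\Lambda_n,S^1),\qquad H_\beta=\{\varphi\in T_n:\varphi(\beta)=1\}.$$

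The toric arrangement $\mathcal A(I)$ consists of the components of the $H_\beta$ with $\beta\in I$. In type B we use the coordinates $z_i=\varphi(\varepsilon_i)$.

**Type A is a case of type B.** The roots $\varepsilon_i$ and $\varepsilon_i-\varepsilon_j$ of $B_n$ form the ideal below $\varepsilon_n$. They are the sums of consecutive simple roots from the list $\varepsilon_1,\varepsilon_2-\varepsilon_1,\dots,\varepsilon_n-\varepsilon_{n-1}$. So their simple-root coordinates are exactly those of the positive roots of $A_n$. Every ideal of type $A_n$ is therefore an ideal of type $B_n$ with the same toric arrangement.

Let $k$ be the number of loops in $I$, and let $b_i$ be the number of edges $\varepsilon_i\pm\varepsilon_j\in I$ with $j<i$. We prove Theorem 3 in the following form.

**Theorem 3′.** *For every ideal $I$ of type $B_n$ or $C_n$, the arrangement $\mathcal A(I)$ is inductive with exponents*

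$$(k,\,b_2,\dots,b_n).\tag{3}$$

For $n\ge2$, identify $\Lambda_{n-1}$ with the vectors of $\Lambda_n$ whose last coordinate is $0$. Then $J=I\cap\Lambda_{n-1}$ is an ideal of type $B_{n-1}$ or $C_{n-1}$, with the same numbers $b_2,\dots,b_{n-1}$. Restricting homomorphisms to $\Lambda_{n-1}$ gives the projection $p\colon T_n\cong T_{n-1}\times S^1\to T_{n-1}$.

**Lemma 7.** *If $\beta\in I$ has last coordinate $1$, then $H_\beta$ is a section. All crossings of two such sections belong to $\mathcal A(J)$, except that in type B the pair $\varepsilon_n\pm\varepsilon_j$ also has the crossing $\{z_j=-1\}$.*

*Proof.* The first statement holds because $\Lambda_n=\Lambda_{n-1}\oplus\mathbb Z\beta$. For two such roots $\beta\ne\gamma$, the set $p(H_\beta\cap H_\gamma)$ is $H_{\beta-\gamma}\subset T_{n-1}$.

Outside the stated exception, the list of roots shows that $\beta-\gamma$ is a root. We may assume that it is positive. It lies below $\beta$, so it belongs to $J$.

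In the exceptional case the difference is $2\varepsilon_j$, and the crossings are $\{z_j=1\}$ and $\{z_j=-1\}$. The first belongs to $\mathcal A(J)$ because $\varepsilon_j\le\varepsilon_n+\varepsilon_j$. ∎

### 4.3. Types A and B

Call an index $j\in[n]=\{1,\dots,n\}$ *full* for $I$ if $\varepsilon_i+\varepsilon_j\in I$ for all $i\in[n]\setminus\{j\}$. An index $j<n$ is full exactly when $\varepsilon_n+\varepsilon_j\in I$, and it is then also full for $J$. For $n\ge2$, the index $n$ is full exactly when $I=\Phi^+$.

The case $S=\varnothing$ of the next proposition is Theorem 3′ in type B.

**Proposition 8.** *Let $I$ be an ideal of type $B_n$, and let $S$ be any set of full indices. Then*

$$\mathcal A(I,S)=\mathcal A(I)\cup\bigl\{\{z_j=-1\}:j\in S\bigr\}$$

*is inductive with exponents $(k+|S|,\,b_2,\dots,b_n)$.*

*Proof.* We use induction on $n$. For $n=1$ we have $k+|S|$ points on a circle.

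Let $n\ge2$. If $n\in S$, then $I=\Phi^+$, and $\mathcal A(I)$ is invariant under permutations of the coordinates. We may therefore assume that either $n\notin S$ or $S=[n]$. Put $R=S\setminus\{n\}$ and $E=(b_2,\dots,b_{n-1})$.

Suppose first that $\varepsilon_n\notin I$. Then no $\varepsilon_n+\varepsilon_j$ lies in $I$, so $S=\varnothing$ and the exception in Lemma 7 does not occur. By induction, $\mathcal A(J)$ is inductive with exponents $(k,E)$. By Lemma 6(b), $\mathcal A(I)$ is inductive with exponents $(k,E,b_n)$.

Now suppose that $\varepsilon_n\in I$. Then $I$ contains every $\varepsilon_j$ and every $\varepsilon_n-\varepsilon_j$ with $j<n$, so $k=n$. By induction, $\mathcal B=\mathcal A(J,R)$ is inductive with exponents $(E,e)$, where $e=n-1+|R|$. Let $F$ consist of the sections

$$z_n=1,\qquad z_n=z_j\ \ (j<n),\qquad z_n=z_j^{-1}\ \ (j\in R),$$

together with $z_n=-1$ if $S=[n]$. There are $n+|S|$ of them, and exactly $e$ come from edges.

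By Lemma 7, the crossings of the displayed sections lie in $\mathcal B$. If $z_n=-1$ is present, its crossings are the $\{z_j=-1\}$ with $j\in[n-1]=R$, and these also lie in $\mathcal B$. By Lemma 6(b), $\mathcal B[F]$ is inductive with exponents

$$(n+|S|,\ E,\ e).$$

The remaining $b_n-e$ members of $\mathcal A(I,S)$ are the sections $z_n=z_j^{-1}$ with $j<n$ full and $j\notin S$. If there are any, then $n\notin S$. Add them one at a time. Since $z_n=z_j$ is already present, Lemmas 6(a) and 7 identify the restriction to the new section with $\mathcal A(J,S\cup\{j\})$. By induction, this is inductive with exponents $(n+|S|,E)$. So (Add) applies at each step and raises the last exponent by one, ending at $b_n$. ∎

### 4.4. Type C

We use induction on $n$. For $n=1$ we have $k$ points on a circle. Let $n\ge2$. Lemma 7 has no exception in type C. So, by induction and Lemma 6(b), $\mathcal A(I\setminus\{2\varepsilon_n\})$ is inductive with exponents

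$$(k',\,b_2,\dots,b_n),$$

where $k'$ is the number of loops in $J$. If $2\varepsilon_n\notin I$, we are done.

Otherwise $I=\Phi^+$, so $k=k'+1$ and $b_i=2(i-1)$. Forgetting the last coordinate maps $\Lambda_n$ onto $\mathbb Z^{n-1}$, with kernel generated by $2\varepsilon_n$. Hence

$$H=H_{2\varepsilon_n}\cong\operatorname{Hom}(\mathbb Z^{n-1},S^1)$$

is connected. The other positive roots map to the vectors $\varepsilon_i\pm\varepsilon_j$ with $j<i<n$, and $2\varepsilon_j$, $\pm\varepsilon_j$ with $j<n$. Therefore

$$\mathcal A(I)^H\cong\mathcal A\bigl(\Phi^+(B_{n-1}),[n-1]\bigr).$$

By Proposition 8, this restriction is inductive with exponents $(2(n-1),b_2,\dots,b_{n-1})$, which is a reordering of $(b_2,\dots,b_n)$. Now (Add) shows that $\mathcal A(I)$ is inductive and raises $k'$ to $k$. This proves Theorem 3′, and hence Theorem 3. ∎

**Example.** The roots of height at most 7 in $B_5$ are all positive roots except $\varepsilon_5+\varepsilon_4$ and $\varepsilon_5+\varepsilon_3$. Formula (3) gives the exponents $(5,2,4,6,6)$, in agreement with the point count in [T].
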